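\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Gc}{\Gamma_{\rm cusp}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
\Large\bf Color-Octet Operators and Two-Loop Anomalous Dimensions in
Soft-Collinear Effective Theory
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The anomalous dimensions of the leading currents and color-singlet four-quark
operators of soft-collinear effective theory are known to three loops, those of
the color-octet four-quark operators only to one. We obtain the octet anomalous
dimensions at two loops, for all Dirac structures and with full dependence on
the soft and collinear momenta. Color algebra reduces the problem to known
results and a single function of an abelian theory, which we calculate in
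closed form. The result also yields the two-loop kernel of a collinear quark
pair in any color state, and the two-loop anomalous dimension of the radiative
jet function with an external gluon. The integral of the latter agrees with the
poles found in an independent two-loop calculation.
\end{abstract}

\section{Introduction}

Soft-collinear effective theory (SCET) \cite{SCET} expresses amplitudes with
energetic partons through short-distance coefficients and matrix elements of
operators built from soft and collinear fields. The expansion parameter is the
ratio $\Lambda/E$ of the soft scale to the large energy. Logarithms of this
ratio are summed by renormalization-group (RG) equations, to an accuracy set by
the order at which the anomalous dimensions are known.

Becher, Hill, Lange and Neubert \cite{BHLN} calculated the one-loop anomalous
dimensions of the heavy-collinear and soft-collinear currents, and of the
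four-quark operators whose two quark pairs are both color singlets or both
color octets. Three of these four results have since been taken much further.
The currents are known to at least three loops \cite{BN,currents}. The singlet
anomalous dimension is the sum of the Brodsky--Lepage and Lange--Neubert
kernels. Both are known at two loops \cite{ERBL2,BJM} and at three loops
\cite{ERBL3,LN3}, the second since November 2026. To our knowledge the octet
operators have remained at one loop. Their matrix elements between hadrons
vanish, but octet pairs are present whenever a jet or a gluon carries the color
away. They occur in power-suppressed jet operators \cite{BGSW}, in the
soft-quark function for $gg\to h$ \cite{BJW}, and in the evolution of the
radiative gluon jet function, whose two-loop kernel was left as an open problem
in \cite{LNSW}.

The purpose of this paper is to extend the octet result to two loops. We show
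that the anomalous dimension is a quadratic polynomial in the color charge of
the pairs. The currents and the singlet operator fix two of its three
coefficients. The third follows from abelian graphs in which only one photon
connects the two quarks, and these can be evaluated by hand. The result is
given in (\ref{octet})--(\ref{DH}).

The closest earlier two-loop calculations concern non-singlet quark pairs in
other settings. Diehl, Fabry and Vladimirov \cite{DFV} obtained the
color-dependent kernels of double parton distributions, which are forward
kernels and depend on a single ratio of momenta. The kernels of gauge-invariant
three-quark operators \cite{BKM,nucleon} contain the interaction of a
non-singlet pair. In particular, the nucleon kernel of \cite{nucleon} has a
two-particle term that is absent for the pion and should be related to the
function $D$ below. We do not use these results and have not compared with
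them.

\section{SCET operators and known anomalous dimensions}

We follow the notation of \cite{BHLN}. The four-quark operators are
\begin{equation}
 Q_{(C)}=\big[\bar\xi W_c\big](s\bar n)\,\frac{\slashed{\bar n}}{2}\,\Gamma_1 T\,
 \big[W_c^\dagger\xi\big](0)\;
 \big[\bar q_s S_s\big](s'n)\,\frac{\slashed n}{2}\,\Gamma_2 T\,
 \big[S_s^\dagger h\big](0)\,,
\end{equation}
with $T\otimes T={\bf 1}\otimes{\bf 1}$ for $C=S$ and $T_A\otimes T_A$ for $C=O$.
Here $\xi$, $q_s$ and $h$ are the collinear, soft and heavy quark fields, and
$W_c$ and $S_s$ are Wilson lines along $\bar n$ and $n$. A quark field together
with its Wilson line will be called a {\em line}. Both pairs are flavor
non-singlets. We work in the $\overline{\rm MS}$ scheme in $d=4-2\eps$
dimensions with anticommuting $\gamma_5$, and write $a=\alpha_s/4\pi$.

In momentum space the soft antiquark carries $n\cdot p_s=\omega$. The collinear
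fields carry fractions $u$ and $\bar u=1-u$ of the total momentum
$P\equiv\bar n\cdot p_c$. The anomalous dimension is defined by
\begin{equation}
 \frac{d}{d\ln\mu}\,Q_{(C)}(\omega,u)=-\int_0^\infty\! d\omega'\int_0^1\! du'\,
 \gamma_{(C)}(\omega,\omega',u,u')\,Q_{(C)}(\omega',u')\,.
\end{equation}

We need the following known results. For a collinear quark with momentum
$\sigma$, the two currents have the anomalous dimensions \cite{BHLN,BN}
\begin{equation}
 \gamma_{\xi h}(\sigma)=-\Gc\ln\frac{\mu}{n\cdot v\,\sigma}+\gamma^q+\gamma^Q,
 \qquad
 \gamma_{\xi q}(\omega\sigma)=-\Gc\ln\frac{\mu^2}{\omega\sigma}+2\gamma^q,
\end{equation}
where $v$ is the heavy-quark velocity and, through two loops,
\begin{align}
 \Gc&=4C_Fa+4C_Fa^2\Big[\big(\tfrac{67}{9}-2\zeta_2\big)C_A-\tfrac{20}{9}T_Fn_f\Big],
 \nonumber\\
 \gamma^q&=-3C_Fa+C_Fa^2\Big[\gamma_{\rm ab}C_F
 -\big(\tfrac{961}{54}+11\zeta_2-26\zeta_3\big)C_A
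 +\big(\tfrac{130}{27}+4\zeta_2\big)T_Fn_f\Big],\\
 \gamma^Q&=-2C_Fa+C_Fa^2\Big[\big(4\zeta_2-\tfrac{98}{9}-4\zeta_3\big)C_A
 +\tfrac{40}{9}T_Fn_f\Big],\qquad
 \gamma_{\rm ab}\equiv-\tfrac32+12\zeta_2-24\zeta_3\,.\nonumber
\end{align}
The singlet anomalous dimension is \cite{BHLN}
\begin{equation}
 \gamma_{(S)}=\delta(\omega-\omega')\,{\cal V}(u,u')+\delta(u-u')\,{\cal H}(\omega,\omega')\,.
\end{equation}
For $u\neq u'$ the Brodsky--Lepage kernel starts as
${\cal V}=-4C_Fa\,[F\theta(u'-u)+\bar F\theta(u-u')]$, with
\begin{equation}\label{FF}
 F=\frac{u}{u'}\Big(c+\frac{1}{u'-u}\Big),\qquad
 \bar F=\frac{\bar u}{\bar u'}\Big(c+\frac{1}{u-u'}\Big).
\end{equation}
Here $c=1$ for $\Gamma_1=1,\gamma_5$ and $c=0$ for $\Gamma_1=\gamma_\perp^\mu$.
Its two-loop term \cite{ERBL2} has the color structures $C_F^2$, $C_FC_A$ and
$C_FT_Fn_f$. We denote the coefficient of $a^2C_F^2$ by ${\cal V}_{\rm ab}$.

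The two-loop Lange--Neubert kernel \cite{BJM} reads in momentum space \cite{LN2}
\begin{equation}\label{LN}
 {\cal H}=\Big[\Gc\ln\frac{\mu\,n\cdot v}{\omega}+\Gamma_+\Big]\delta(\omega-\omega')
 -\Gc\,\omega\,\Gamma(\omega,\omega')
 -4C_Fa^2\,\frac{\theta(1-x)}{\omega'}\,\frac{x\,h(x)}{1-x}\,,
\end{equation}
where $x=\omega/\omega'$ and
\begin{align}
 \Gamma(\omega,\omega')&=\Big[\frac{\theta(\omega-\omega')}{\omega(\omega-\omega')}
 +\frac{\theta(\omega'-\omega)}{\omega'(\omega'-\omega)}\Big]_+,\nonumber\\
 h(x)&=\ln x\,\Big[\beta_0+C_F\Big(2\ln x-2\,\frac{1+x}{x}\ln(1-x)-3\Big)\Big],\\
 \Gamma_+&=\gamma^q+\gamma^Q+C_Fa^2\Big[\big(\tfrac{808}{27}-\tfrac{22}{3}\zeta_2-28\zeta_3\big)C_A
 -\big(\tfrac{224}{27}-\tfrac83\zeta_2\big)T_Fn_f\Big].\nonumber
\end{align}
The plus distribution subtracts the test function at $\omega'=\omega$. The
coefficient of $a^2C_F^2$ in (\ref{LN}) is called ${\cal H}_{\rm ab}$.

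\section{Four-quark operators at two loops}

For the gauge group SU($N$) we find
\begin{align}\label{octet}
 \gamma_{(O)}={}&\frac{N^2}{N^2-1}\,\Big[\gamma_{\xi h}(uP)+\gamma_{\xi q}(\omega\bar uP)\Big]
 \delta(\omega-\omega')\,\delta(u-u')-\frac{\gamma_{(S)}}{N^2-1}\nonumber\\
 &+\frac{a^2}{4}\Big[\delta(\omega-\omega')\,D(u,u')+\delta(u-u')\,D_H(\omega,\omega')\Big]+O(a^3)\,.
\end{align}
At order $a$ the first line reproduces the result of \cite{BHLN}. The second
line is a new structure that first appears at two loops. The collinear function
is
\begin{equation}\label{D}
 D(u,u')={\cal V}_{\rm ab}(u,u')-2\gamma_{\rm ab}\,\delta(u-u')+A(u,u')+A(\bar u,\bar u')\,.
\end{equation}
With $\ell=\ln(u/u')$, the function $A$ is given for $u<u'$ by
\begin{align}\label{Aless}
 -\tfrac14A={}&F\Big[\ell^2+3\ell+4\zeta_2-2\Li\Big(\frac{u}{u'}\Big)-2\Li(u)\Big]
 +2\bar F\Big[\Li\Big(\frac{u}{u'}\Big)-\Li(u)\Big]\nonumber\\
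 &+c\,\Big[\frac{u}{u'}\,(1+2\ell)+\frac{3\bar u}{u'}\ln\bar u\Big],
\end{align}
and for $u>u'$ by
\begin{align}\label{Agreater}
 -\tfrac14A={}&\bar F\Big[\ell^2+2\ell\ln\bar u+2\zeta_2+2\Li\Big(1-\frac{u'}{u}\Big)-2\Li(u')\Big]\nonumber\\
 &+2F\Big[\zeta_2+\ell\ln\bar u'-\Li\Big(1-\frac{u'}{u}\Big)-\Li(u')\Big]
 +c\,\Big[\frac{\bar u}{\bar u'}\,(1+2\ell)+\frac{3\bar u}{u'}\ln\bar u'\Big].
\end{align}
The poles of $F$ and $\bar F$ cancel, so that $A$ is an ordinary integrable
function. The soft function does not depend on $\Gamma_2$. With
$y=\min(\omega/\omega',\omega'/\omega)$ it is
\begin{equation}\label{DH}
 D_H(\omega,\omega')=\frac{8}{\omega'}\left[\zeta_2-\frac{1+y}{1-y}\,\Li(1-y)
 -\Big(\frac12+\theta(\omega'-\omega)\Big)\frac{y\ln^2y}{1-y}\right].
\end{equation}
The next three sections derive these expressions.

\section{Decoupling and color structure}

Let ${\bf T}_1$ and ${\bf T}_2$ be the color generators of the two lines of a
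pair in the representation $R$, and let $t={\bf T}_1\cdot{\bf T}_2$. Then
$C_R=2C_F+2t$, with $t=-C_F$ for the singlet and $t=1/(2N)$ for the octet. The
soft and collinear pairs have the same $t$.

We start from the decoupling transformation in Section 5 of \cite{BHLN}. It
turns the operator into a product of the collinear pair, the soft pair, and a
cusp formed by two soft-collinear Wilson lines in the representation $R$. At
leading power these factors do not interact. The anomalous dimension is
therefore a sum of three contributions, in which the infrared regulators
cancel.

By non-abelian exponentiation \cite{expo}, the cusp contribution is
proportional to $C_R$ through two loops, and hence linear in $t$. In the soft
or collinear factor, a graph that connects the two lines has color factor $t$
at one loop. At two loops its color factor is a combination of $tC_F$, $tC_A$,
$tT_Fn_f$ and
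\begin{equation}
 T_1^aT_1^b\,T_2^aT_2^b=t^2,\qquad T_1^aT_1^b\,T_2^bT_2^a=t^2+\tfrac12C_A\,t\,.
\end{equation}
The same holds for the counterterm graphs. Thus the anomalous dimension
$\gamma(t)$ is a quadratic polynomial in $t$. If $\gamma_2$ denotes the
coefficient of $t^2$, then
\begin{equation}\label{interp}
 \gamma(t)=\frac{C_R}{2C_F}\,\gamma(0)-\frac{t}{C_F}\,\gamma(-C_F)+t\,(t+C_F)\,\gamma_2\,.
\end{equation}

Two of these terms are known. By definition $\gamma(-C_F)=\gamma_{(S)}$. At
$t=0$ all graphs connecting the lines of a pair drop out, and $C_R=2C_F$. What
remains are four separate lines and two fundamental cusps. These are the
ingredients of one heavy-collinear and one soft-collinear current, so
$\gamma(0)=\gamma_{\xi h}(uP)+\gamma_{\xi q}(\omega\bar uP)$ times the unit
kernel. The coefficient $\gamma_2$ is of order $a^2$. It is the sum of a
collinear and a soft term, which we call $a^2D$ and $a^2D_H$. Setting
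$t=1/(2N)$ in (\ref{interp}) gives (\ref{octet}).

Since $D$ and $D_H$ contain no group factors, they can be computed in an
abelian theory without fermion loops, in which the lines have charges $e_1$ and
$e_2$ and $t=e_1e_2$. There the soft-collinear contribution is one-loop exact.
The two-loop collinear kernel has the form
\begin{equation}\label{abelian}
 (e_1^4+e_2^4)\,\gamma_{\rm ab}\,\delta(u-u')+e_1^3e_2\,A(u,u')
 +e_1e_2^3\,A(\bar u,\bar u')+e_1^2e_2^2\,D(u,u')\,.
\end{equation}
This defines $A$; the second and third terms are related by charge conjugation.
For $e_1=-e_2=1$ the expression must equal ${\cal V}_{\rm ab}$, which is
(\ref{D}). The two-photon exchange graphs that make up $D$ are therefore not
needed. It suffices to calculate $A$.

The collinear factor does not depend on the rest of the operator, so the
argument applies to any jet operator with a flavor non-singlet $q\bar q$ or
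$qq$ pair in one direction. The pair acts as a single parton with momentum $P$
and color charge ${\bf T}_1+{\bf T}_2$, whose anomalous dimension (the analogue
of $\gamma^q$ in \cite{BN}) is the kernel
\begin{equation}\label{KR}
 {\cal K}_R=\frac{C_R}{2C_F}\Big[\Gc\ln(u\bar u)+2\gamma^q\Big]\delta(u-u')
 -\frac{t}{C_F}\,{\cal V}+t\,(t+C_F)\,a^2D\,.
\end{equation}
For these operators this extends the one-loop results of \cite{BGSW}.

Equation (\ref{abelian}) also determines the mixed QCD--QED kernel of a
color-singlet pair with electric charges $Q_1$ and $Q_2$. One substitutes
$ae_i^2\to aC_F+Q_i^2\alpha/4\pi$ and $ae_1e_2\to-aC_F+Q_1Q_2\,\alpha/4\pi$.
With $Q=Q_1+Q_2$, the coefficient of $C_F\alpha_s\alpha/(4\pi)^2$ is
\begin{equation}
 -2Q_1Q_2\,{\cal V}_{\rm ab}+2Q^2\gamma_{\rm ab}\,\delta(u-u')
 -Q\,\big[Q_1A(u,u')+Q_2A(\bar u,\bar u')\big].
\end{equation}
This is the first QCD correction to the QED kernel for charged mesons found in
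\cite{BBTV}.

\section{Collinear sector}

At order $e_1^3e_2$ one photon is exchanged between the lines, and a second
begins and ends on line 1. To treat both sectors together we let the Wilson
lines point along $n$; for the collinear pair one interchanges $n$ and
$\bar n$. We write $k^+=n\cdot k$, $k^-=\bar n\cdot k$ and
$k^2=k^+k^--k_\perp^2$.

Take two incoming on-shell quarks with zero transverse momentum and plus
momenta $p=u'$ and $\bar p=1-p$. Line 1 absorbs the photon momentum $k$ and
enters the operator with plus momentum $q=u$. Define
\begin{equation}
 \kappa=k^+=q-p,\qquad S=k_\perp^2-qk^-,\qquad K=k_\perp^2-\kappa k^-,\qquad
 S_2=k_\perp^2+\bar qk^-.
\end{equation}
The last three quantities are minus the virtualities of quark 1, the photon and
quark 2, and each carries $-i0$. We first assume $\kappa\ne0$.

Up to its charge, line 2 supplies the conserved tree-level current
\begin{equation}\label{J}
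 J^\mu=\bar\psi_2\left[\frac{\gamma_\perp^\mu\slashed k_\perp-\bar q\,\bar n^\mu}{S_2}
 +\frac{n^\mu}{\kappa}\right].
\end{equation}
The current of line 1 can be decomposed as
\begin{equation}
 M^\mu=\frac{\slashed n}{S}\,\big[m_1\bar n^\mu+m_2n^\mu+m_3k_\perp^\mu
 +m_4\slashed k_\perp\gamma_\perp^\mu\big]\psi_1\,,
\end{equation}
with $m_1=-q$, $m_3=0$ and $m_4=-1$ at tree level. Its Ward identity,
\begin{equation}\label{ward}
 m_1k^-+m_2\kappa=(m_3+m_4)\,k_\perp^2\,,
\end{equation}
eliminates $m_2$. After averaging over the direction of $k_\perp$, the Dirac
structure
$\gamma_\perp^\mu\slashed k_\perp\Gamma_1\slashed k_\perp\gamma_{\perp\mu}$
equals $-2c(1-\eps)k_\perp^2\Gamma_1$, up to $O(\eps^2)$ terms that do not
affect the poles. Contracting the two currents with the photon propagator and
setting $k_\perp^2=1$ leads to
\begin{equation}\label{I}
 I=\int\frac{dk^-}{2\pi i}\,\frac{1}{KS}\left[\frac{W}{S_2}-\frac{4m_1}{\kappa}\right],\quad
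 W=\frac2\kappa\big[m_1+\bar q\,(m_3+m_4)\big]+m_3+2c(1-\eps)m_4\,.
\end{equation}

The dependence on $k_\perp$ is a pure power. As in the method of \cite{CFP}, we
isolate the ultraviolet pole with a cutoff $k_\perp>\Delta$ on the exchanged
photon. This respects gauge invariance because both currents are conserved. Up
to factors $1+O(\eps^2)$, the bare one- and two-loop matrix elements are
\begin{equation}
 B_1=e_1e_2\,a\Big(\frac{\mu^2}{\Delta^2}\Big)^{\eps}\frac{I_0}{\eps}\,,\qquad
 B_2=e_1^3e_2\,a^2\Big(\frac{\mu^2}{\Delta^2}\Big)^{2\eps}\frac{I_1}{2\eps}\,,
\end{equation}
where $I_0$ and $I_1$ are (\ref{I}) with tree-level and one-loop form factors.
Taking residues gives
\begin{equation}\label{I0}
 I_0=-2\,\big[F\theta(p-q)+\bar F\theta(q-p)\big]_{c\to c(1-\eps)}\,,
\end{equation}
which reproduces the one-loop kernel (\ref{FF}).

We now calculate the one-loop form factors in Feynman gauge, in units of
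$e_1^2a\,{\cal N}(S/\mu^2)^{-\eps}$ with
${\cal N}=e^{\eps\gamma_E}\Gamma(1+\eps)\Gamma^2(1-\eps)/\Gamma(1-2\eps)$. They
depend on $\rho=K/S$. Let $\bar\rho=1-\rho$, $L=\ln\rho$ and $\ell=\ln(q/p)$.
The triangle graphs lead to the Feynman-parameter average
\begin{equation}
 \langle X\rangle=\frac{\Gamma(1-2\eps)}{\Gamma^2(1-\eps)}\int_0^1\!dx\int_0^1\!dy\,
 \frac{\bar y\,X}{[\,y\bar y\,(1-\bar\rho x)]^{1+\eps}}\,,
\end{equation}
in which the loop photon has plus momentum $l^+=x\bar y\,p+y\,q$. The
elementary integrals over $x$ are
\begin{equation}
 \tau=\int_0^1\!\frac{dx}{(1-\bar\rho x)^{1+\eps}}=\frac{\rho^{-\eps}-1}{\eps\bar\rho}\,,\qquad
 \tau_1=\int_0^1\!\frac{x\,dx}{(1-\bar\rho x)^{1+\eps}}
 =\frac{\tau-1-\eps(1-\rho\tau)}{\bar\rho}+O(\eps^2)\,.
\end{equation}
Through $O(\eps^0)$ one has $\langle1\rangle=-\tau/\eps$, $\langle y\rangle=\tau$,
$\langle x\bar y\rangle=-(1/\eps+1)\tau_1$, and
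\begin{align}
 \varphi\equiv\Big\langle\frac{p}{l^+}\Big\rangle
 &=\frac1{\eps^2}+\frac{\ell+L}{\eps}+\frac{\ell^2-L^2}{2}+\ell L-2\Li(\bar\rho)+2\zeta_2\,,\label{phi}\\
 \hat\Omega\equiv\Big\langle\frac{y}{l^+}\Big\rangle&=\frac{\Omega}{q\rho-\kappa}\,,\qquad
 \Omega=\zeta_2-\Li(\bar\rho)-\Li\Big(1-\frac pq\Big)+\ell L\,.\label{Omega}
\end{align}
For (\ref{phi}), the substitution $r=y/\bar y$ gives the integral
$\int_0^\infty dr\,r^{-1-\eps}(1+r)^{2\eps}/(xp+rq)$. Dropping the factor
$(1+r)^{2\eps}$ changes $\varphi$ by $O(\eps)$ and leaves
$-\eps^{-1}(1+2\zeta_2\eps^2)(q/p)^\eps\int_0^1dx\,[x(1-\bar\rho x)]^{-1-\eps}$.
For (\ref{Omega}) one sets $\eps=0$, integrates over $y$, and takes partial
fractions in $x$.

Graphs with the exchanged photon attached to the Wilson line of line 1 are
scaleless, as is the external self-energy. Three contributions remain.

(i) The self-energy of the internal quark and the graph joining this quark to
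the Wilson line multiply the tree-level $m_{1,3,4}$ by
\begin{equation}
 \frac{(1-\eps)(2-\eps)}{\eps^2(1-2\eps)}=\frac2{\eps^2}+\frac1\eps+3\,.
\end{equation}

(ii) In the vertex correction, the term quadratic in the loop momentum
multiplies the tree-level $m_{1,3,4}$ by $\Sigma=1/\eps+1-\rho\tau$. With
$k_1=p_1+k$, where $p_1$ is the incoming quark momentum, the remainder is
$\slashed n\slashed k_1(2w\slashed p_1-\tau\slashed k_1)\gamma^\mu\slashed k_1\psi_1/(Sk_1^2)$.
Here $w=\langle(1-x\bar y)\bar y\rangle=-(1/\eps+1)\tau+(1/\eps+3/2)\tau_1$.
Altogether
\begin{equation}
 m_1=-q\Sigma+2w\,(p-\bar\rho q),\qquad m_3=-2\tau,\qquad m_4=-\Sigma-2\bar\rho w+\tau\,.
\end{equation}

(iii) The graph joining the external quark to the Wilson line gives
\begin{align}
 m_1&=\Big\langle\frac{2(p-l^+)(q-l^+)}{l^+}\Big\rangle
 =2\Big[q\varphi+\frac{p+q}{\eps}\,\tau-\Big(\frac1\eps+1\Big)p\,\tau_1+q\tau\Big],\nonumber\\
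 m_3&=\Big\langle\frac{-4y\,(q-l^+)}{l^+}\Big\rangle=4\tau-4q\hat\Omega\,,\qquad
 m_4=\Big\langle\frac{2p\,\bar x\bar y}{l^+}\Big\rangle
 =2\Big[\varphi+\frac\tau\eps+\kappa\hat\Omega\Big].
\end{align}

The double poles cancel in the sum, which is
\begin{gather}
 m_1=qG+(q-2p)\tau+p\tau_1,\qquad m_3=2\tau-4q\hat\Omega,\qquad m_4=G+2\kappa\hat\Omega,\label{ms}\\
 G=\frac{2\ell}{\eps}+\ell^2+2\ell L+4\big[\zeta_2-\Li(\bar\rho)\big]-3\rho\tau+1\,.\nonumber
\end{gather}
From here on $\tau=-L/\bar\rho$ and $\tau_1=(\tau-1)/\bar\rho$. As a check, at
$\kappa=0$ the Ward identity (\ref{ward}) requires
$\bar\rho\,m_1+p\rho\,(m_3+m_4)=0$, and (\ref{ms}) satisfies this. The function
$W$ becomes
\begin{equation}
 W=\frac2\kappa\Big[G+(2-3p)\tau+p\tau_1-2(q\bar p+p\bar q)\hat\Omega\Big]
 +2c\Big[(1-\eps)G+2\kappa\hat\Omega\Big].
\end{equation}

Next we subtract the subdivergences. The photon that stays on line 1 requires a
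counterterm $z(q)$ for the operator. It also produces the infrared poles $z(p)$
of an on-shell leg, which must be divided out. The logarithm in
$\gamma_{\xi q}$ shows that $z(q)-z(p)=2e_1^2a\,\ell/\eps$. If $Z_1$ and $Z_2$
are the counterterms of order $e_1e_2$ and $e_1^3e_2$, then
\begin{equation}
 B_2+\big[z(q)-z(p)\big]B_1+Z_2-Z_1\,z(p)
\end{equation}
must be finite. The terms $\eps^{-1}\ln(\mu^2/\Delta^2)$ cancel, as they should.
The product $Z_1z(p)$ has no simple pole, and the two-loop anomalous dimension
is four times the simple pole of $Z_2$.

Expanding the factor $S^{-\eps}$, we can write
$I_1=-(2\ell/\eps)I_0+I'+O(\eps)$. Here $I'$ is (\ref{I}) at $\eps=0$ with $G$
replaced by
\begin{equation}
 \hat G=G'+1-3\rho\tau,\qquad
 G'=\ell^2+2\ell\ln\frac{\rho}{S}+4\big[\zeta_2-\Li(\bar\rho)\big].
\end{equation}
It follows that
\begin{equation}\label{AI}
 A=-2I'-4\ell\,\partial_\eps I_0
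 =-2I'-8c\,\ell\,\Big[\frac qp\,\theta(p-q)+\frac{\bar q}{\bar p}\,\theta(q-p)\Big].
\end{equation}

To evaluate $I'$ we close the $k^-$ contour in the upper half-plane and change
variables to $\rho$, using $S=p/(q\rho-\kappa)$,
$S_2=(\rho-\bar p)/(q\rho-\kappa)$ and $dk^-/(KS)=d\rho/(p\rho)$. This gives
\begin{align}\label{Irho}
 I'=\oint\frac{d\rho}{2\pi i\,p\rho}\,\bigg\{&-\frac2\kappa\bigg[{\cal R}
 +\Big(q-\frac{p\bar q}{\rho-\bar p}\Big)G'
 +\frac{2(q\bar p+p\bar q)}{\rho-\bar p}\,\Omega\bigg]\nonumber\\
 &+2c\,\bigg[\Big(q+\frac{p\bar q}{\rho-\bar p}\Big)\hat G
 +\frac{2\kappa}{\rho-\bar p}\,\Omega\bigg]\bigg\},
\end{align}
with ${\cal R}=q-3q\rho\tau+p(\rho\tau-1)/\bar\rho$. For $q>p$ the contour
encloses only the pole $\rho=\bar p$, where $S=1/\bar q$. Its residue is
\begin{equation}\label{X}
 X=2\bar F\Big[\ell^2+2\ell\ln\frac{\bar q}{\bar p}+4\Li\Big(1-\frac pq\Big)\Big]
 +4(F+\bar F)\,\Omega\big|_{\rho=\bar p}
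 +2c\,\Big[\frac{3\bar q}{p}\ln\bar p+\frac{\bar q}{\bar p}\Big].
\end{equation}
Inserting $I'=X$ in (\ref{AI}) gives (\ref{Agreater}).

For $q<p$ the contour also encloses the photon pole and cut,
$-\sigma_0<\rho\le0$ with $\sigma_0=p/q-1$. By
$\zeta_2-\Li(\bar\rho)=\Li(\rho)+L\ln\bar\rho$, each function in (\ref{Irho})
has the form $f=f_0+Lf_1$ with $f_0$ and $f_1$ analytic there. Two integrals
around the cut are needed:
\begin{align}
 \{f\}_0&\equiv\oint\frac{d\rho}{2\pi i}\,\frac f\rho
 =f_0(0)+f_1(0)\ln\sigma_0+\int_0^{\sigma_0}\!d\sigma\,\frac{f_1(-\sigma)-f_1(0)}{\sigma}\,,\nonumber\\
 \{f\}_1&\equiv\oint\frac{d\rho}{2\pi i}\,\frac{f}{\rho-\bar p}
 =\int_0^{\sigma_0}\!d\sigma\,\frac{f_1(-\sigma)}{\sigma+\bar p}\,.
\end{align}
Let $\Lambda_1=\ln[p\bar q/(q\bar p)]$ and
$\Lambda_2=\frac12\ell^2-\ell\ln\bar q+\Li(p)-\Li(q)$. Then
$\{{\cal R}\}_0=3q\ell$ and
\begin{equation}
\begin{aligned}
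 \{G'\}_0&=\ell^2+2\ell\ln\frac{\kappa^2}{pq}-4\Li(-\sigma_0), &
 \{G'\}_1&=2\ell\Lambda_1+4\Lambda_2,\\
 \{\Omega\}_0&=\ell\ln\sigma_0-2\Li(-\sigma_0), &
 \{\Omega\}_1&=\ell\Lambda_1+\Lambda_2,\\
 \{\hat G-G'\}_0&=1+3\ell, &
 \{\hat G-G'\}_1&=3(\ell+\bar p\Lambda_1)/p\,.
\end{aligned}
\end{equation}
After partial fractions in (\ref{Irho}), the cut contributes
\begin{align}
 Y={}&2(F-\bar F)\Big[\ell^2+2\ell\ln\Big(1-\frac qp\Big)\Big]+4(F+\bar F)\Lambda_2
 +2F\ell\,(2\Lambda_1+3)\nonumber\\
 &+2c\,\Big[\frac{3\bar q}{p}\ln\frac{\bar q}{\bar p}+\frac qp-\frac{\bar q}{\bar p}\Big].
\end{align}
Inserting $I'=X+Y$ in (\ref{AI}) and using
$\Li(1-p/q)=\Li(q/p)+\ell\ln(1-q/p)-\frac12\ell^2-\zeta_2$ gives (\ref{Aless}).
The kernel vanishes at $q=0$ and $q=1$, as required by its support. At $q=0$
this happens through a cancellation between $X$ and $Y$.

It remains to exclude a term proportional to $\delta(q-p)$. Such a term could
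come from a singularity $|\kappa|^{-1+O(\eps)}$, or from a $k^-$ integral that
is power divergent at $\kappa=0$. For any $\eps$ the one-loop $m_i$ have no
pole in $\kappa$, since the graphs that would supply it are scaleless. At large
$k^-$ the quantities $m_2/S$, $m_3$ and $m_4$ are bounded up to logarithms and
powers of $O(\eps)$, which rules out a power divergence. The only factor
$1/\kappa$ comes from the last term of (\ref{J}) and multiplies $m_1/(KS)$. By
(\ref{ward}), $m_1=O(1/k^-)+O(\kappa)$. The coefficient of $1/\kappa$ is
therefore a convergent $k^-$ integral at $\kappa=0$. It vanishes, because all
its singularities then lie below the real axis. The remainder, including the
region $k^-\sim1/\kappa$, is at most logarithmic in $\kappa$. Hence $A$ has no
local term. This reflects the absence of corrections to the abelian eikonal
current \cite{expo}.

\section{Soft sector}

Let line 1 be the soft antiquark and line 2 the heavy quark. Line 2 is now a
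pure Wilson line. In the abelian theory the photons that begin and end on it
exponentiate into an overall factor, so there are no two-loop terms of order
$e_2^4$ or $e_1e_2^3$. The analogue of (\ref{abelian}) is
$e_1^4\gamma_{\rm ab}\delta(\omega-\omega')+e_1^3e_2A_H+e_1^2e_2^2D_H$, and
therefore
\begin{equation}\label{DHrel}
 D_H={\cal H}_{\rm ab}-\gamma_{\rm ab}\,\delta(\omega-\omega')+A_H\,.
\end{equation}

The current (\ref{J}) is replaced by $n^\mu/\kappa-v^\mu/v\cdot k$. The
ultraviolet pole comes from $k_\perp\to\infty$ at fixed $\kappa$, where the
component of $v$ along $n$ contributes only terms suppressed by $1/k_\perp^2$.
The current thus reduces to $n^\mu/\kappa-\bar n^\mu/k^-$, which is the limit
$\bar q\to\infty$ of (\ref{J}). Consequently $A_H$ is the limit of
$A(\omega/E,\omega'/E)/E$ for $E\to\infty$, a momentum-space version of the
light-to-heavy reduction of \cite{reduction}. With $y$ as in (\ref{DH}),
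\begin{equation}
 A_H=-\frac{4}{\omega'(1-y)}\times
 \begin{cases}
 y\,(\ln^2y+3\ln y+4\zeta_2)-2(1+y)\Li(y), & \omega<\omega',\\[1mm]
 y\ln^2y+2(1+y)\Li(1-y)-2(1-y)\zeta_2, & \omega>\omega'.
 \end{cases}
\end{equation}
From (\ref{LN}),
\begin{equation}
 {\cal H}_{\rm ab}=\gamma_{\rm ab}\,\delta(\omega-\omega')
 +\frac{4\,\theta(\omega'-\omega)}{\omega'(1-y)}\,
 \Big[3y-2y\ln y+2(1+y)\ln(1-y)\Big]\ln y\,.
\end{equation}
In (\ref{DHrel}) the local terms and the terms $3y\ln y$ cancel, and
$\ln y\ln(1-y)$ combines with $\Li(y)$ into $\Li(1-y)$. The result is
(\ref{DH}), which completes the derivation of (\ref{octet}).

\section{Radiative gluon jet function}

When the heavy-collinear current produces a single collinear gluon, it matches
onto $\int d\omega\,\omega^{-1}g_sJ_g(p^2)\,O_g(\omega)$ with $p^2=-\omega P$.
Here $J_g$ is the jet function of \cite{LNSW}, and $O_g$ is the product of a
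collinear gluon field and the soft octet pair. This operator has the same soft
and soft-collinear factors as $Q_{(O)}$. Its anomalous dimension $\gamma_g$
follows from (\ref{octet}) on replacing the kernel (\ref{KR}) by the gluon
anomalous dimension $\gamma^g$. With $C_8\equiv C_F-C_A/2$,
\begin{equation}
 \gamma_g=\Big[\frac{C_A}{2C_F}\big(\gamma_{\xi h}(P)+\gamma_{\xi q}(\omega P)-2\gamma^q\big)
 +\gamma^g\Big]\delta(\omega-\omega')+\frac{C_8}{C_F}\,{\cal H}-\frac{C_AC_8}{2}\,a^2D_H\,.
\end{equation}

Define $dJ_g(p^2)/d\ln\mu=-\int_0^\infty dx\,\gamma_J(x)\,J_g(xp^2)$, which is
scheme 1 of \cite{LNSW}. Both sides of the matching relation must evolve in the
same way, as in the photon case \cite{LN2}. This requires
\begin{equation}
 \gamma_J(x)=\Big[\gamma_{\xi h}(P)+\frac{d\ln g_s}{d\ln\mu}\Big]\delta(1-x)
 -\frac{\omega}{x}\,\gamma_g(x\omega,\omega)\,.
\end{equation}
The two-loop anomalous dimension of the jet function is therefore
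\begin{align}\label{gammaJ}
 \gamma_J(x)={}&\Big[\frac{C_F-C_A}{C_F}\,\Gc\ln\frac{-p^2}{\mu^2}
 +\frac{C_8}{C_F}\,(\gamma^q+\gamma^Q-\Gamma_+)-\gamma^g-\beta_0a-\beta_1a^2\Big]\delta(1-x)\nonumber\\
 &+\frac{C_8}{C_F}\,\Gc\,\Gamma(1,x)+4C_8a^2\,\frac{h(x)}{1-x}\,\theta(1-x)\nonumber\\
 &+\frac{4C_AC_8a^2}{x}\left[\zeta_2-\frac{1+y}{1-y}\,\Li(1-y)
 -\Big(\frac12+\theta(1-x)\Big)\frac{y\ln^2y}{1-y}\right],
\end{align}
with $y=\min(x,1/x)$. The gluon anomalous dimension enters through \cite{BN}
\begin{equation}
 \gamma^g+\beta_0a+\beta_1a^2=a^2\Big[\big(-\tfrac{386}{27}+\tfrac{11}{3}\zeta_2+2\zeta_3\big)C_A^2
 +\big(\tfrac{76}{27}-\tfrac43\zeta_2\big)C_AT_Fn_f\Big].
\end{equation}

The one-loop part of (\ref{gammaJ}) agrees with \cite{LNSW}. That paper does
not determine the two-loop kernel, but it extracts its integral over $x$ from a
direct two-loop calculation of $J_g$. This provides an independent test. We use
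\begin{gather}
 \int_0^1\!dx\,\frac{h(x)}{1-x}=(3C_F-\beta_0)\zeta_2-2C_F\zeta_3\,,\qquad
 \int_0^1\!dy\,\frac{\ln^2y}{1-y}=2\zeta_3\,,\nonumber\\
 \int_0^1\frac{dy}{y}\Big[\zeta_2-\frac{1+y}{1-y}\,\Li(1-y)\Big]=0\,.
\end{gather}
The last line of (\ref{gammaJ}) integrates to $-16\zeta_3C_AC_8a^2$. At
$\mu^2=-p^2$ the $a^2$ coefficient of $\int dx\,\gamma_J$ is then
\begin{align}
 &\big(12\zeta_2-8\zeta_3\big)C_F^2
 +\big(-\tfrac{808}{27}-\tfrac{40}{3}\zeta_2+16\zeta_3\big)C_FC_A
 +\big(\tfrac{790}{27}-8\zeta_3\big)C_A^2\nonumber\\
 &\qquad+\big(\tfrac{224}{27}+\tfrac83\zeta_2\big)C_FT_Fn_f-\tfrac{188}{27}\,C_AT_Fn_f\,.
\end{align}
This should equal four times the $1/\eps$ pole in Eqs.~(3.14) and (3.15) of
\cite{LNSW}, and it does for all five color structures. Without $D_H$ the
$C_FC_A$ and $C_A^2$ terms would disagree. The comparison also tests the color
decomposition (\ref{interp}) and the absence of a local term in $A_H$.

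\section{Conclusions}

We have obtained the two-loop anomalous dimensions of the color-octet
four-quark operators of SCET, the only operators of \cite{BHLN} for which no
result beyond one loop was available. The decoupling of the soft-collinear
modes restricts the dependence on the color state to a quadratic polynomial.
Its one unknown coefficient follows from the abelian function $A$ in
(\ref{Aless}) and (\ref{Agreater}).

The same function gives the two-loop kernel of a collinear quark pair in any
color representation, the $O(\alpha\alpha_s)$ kernel for charged mesons, and the
two-loop anomalous dimension of the radiative gluon jet function. The last of
these is the ingredient identified in \cite{LNSW} as missing for the evolution
of $J_g$ at next-to-leading order in RG-improved perturbation theory.

The comparison with \cite{LNSW} tests one moment of the soft kernel. The
dependence of $A$ on finite momentum fractions has been checked only through
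the Ward identity, the cancellation of poles and the endpoint behavior.
Flavor-singlet pairs, which mix with gluon operators, are not covered.

\end{document}
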